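\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lp}{\mathrm{loop}}

\title{\Large\bf On the logarithmic multipartite fidelity of the open XXZ spin chain\\ at $\Delta=-1/2$ and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An open XXZ spin chain of length $N$ with a one-parameter family of diagonal boundary fields is cut into $m$ pieces. For every anisotropy $-1<\Delta<0$, its logarithmic fidelity is expressed through the fidelity of a loop model and Baxter's $Q$-function. At $\Delta=-\frac12$, this proves two conjectures of Hagendorf and Li\'enardy, on the ground state and on the multipartite overlaps. For $-1<\Delta=-\cos\gamma\leqslant-\frac12$ and pieces of even, comparable lengths, the fidelity is shown to grow like $(m-1)\bigl(\frac18+\frac{\gamma^2}{4\pi(\pi-\gamma)}\bigr)\ln N$, in agreement with conformal field theory. The Heisenberg antiferromagnet with free ends is covered as well, with $\gamma=0$. The proof of this growth law uses the recently announced convergence of random-cluster interfaces to SLE.
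\end{abstract}

\tableofcontents

\section{Introduction and results}

When a critical quantum chain is cut in two, the overlap between its ground states before and after the cut is expected to decay as a power of the length. Dubail and St\'ephan introduced the \textit{logarithmic bipartite fidelity} (LBF) to measure this effect, and derived its growth from conformal field theory (CFT) \cite{DS,SD}. In this article, we confirm the predicted exponent for a continuum of interacting chains.

We work with the Hamiltonian
\begin{equation}\label{eq:H}
H=-\frac12\sum_{i=1}^{N-1}\left(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y+\Delta\sigma_i^z\sigma_{i+1}^z\right)+p\sigma_1^z+\bar p\sigma_N^z,
\end{equation}
whose parameters are
\begin{equation}\label{eq:par}
\Delta=-\frac\tau2=-\cos\gamma,\qquad p=\frac12\left(\frac\tau2-x\right),\qquad \bar p=\frac12\left(\frac\tau2-\frac1x\right).
\end{equation}
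We assume that $0<\gamma<\pi/2$ and $x>0$. We also allow the \textit{Heisenberg point} $\gamma=0$, $x=1$, where we take all lengths to be even. At this point, a rotation of every second spin turns $H$ into the isotropic antiferromagnet with free ends.

Let $\psi_N$ be the ground-state vector. For $N=N_1+\dots+N_m$, we define the overlap and the logarithmic multipartite fidelity by
\begin{equation}
\mathcal O_{N_1,\dots,N_m}=\langle\psi_N|\psi_{N_1}\otimes\dots\otimes\psi_{N_m}\rangle,\qquad
\mathcal F_{N_1,\dots,N_m}=-\ln\frac{\mathcal O_{N_1,\dots,N_m}^2}{\|\psi_N\|^2\prod_{i=1}^m\|\psi_{N_i}\|^2}.
\end{equation}
The LBF is the case $m=2$. We always assume that at most one $N_i$ is odd, since the overlap vanishes otherwise.

For the critical XXZ chain, exact results are known at the free-fermion point $\Delta=0$ \cite{SD,PMR} and at $\Delta=-\frac12$. In the latter case, Hagendorf and Li\'enardy found the overlaps at the supersymmetric point $x=1$, and conjectured a formula for all $x$ and $m$ \cite{HL17,HL21}. Hagendorf and Parez \cite{HP} proved this formula for $m=2$ and computed the asymptotic series of the LBF. They did so under the hypothesis that the relevant eigenvector is the ground state for all $x>0$. Their work is our starting point. We are not aware of a proof of the exponent at any other critical anisotropy.

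\subsubsection*{The ground state}

Our first result removes the hypothesis. We write $n=\lfloor N/2\rfloor$ throughout.

\begin{theorem}\label{thm:gs}
The ground-state eigenvalue $E_0$ of \eqref{eq:H} is non-degenerate, and its eigenvector has $n$ down spins. The number $E_0-p-\bar p$ does not depend on $x$. For $\Delta=-\frac12$ and all $x>0$, we have
\[
E_0=-\frac{3N-1}{4}-\frac{(1-x)^2}{2x}.
\]
\end{theorem}

For $\Delta=-\frac12$, this was known for $x$ close to $1$, and for all $x>0$ within the sector with $n$ down spins \cite{HL21}. We normalise $\psi_N$ so that its component along $\dn^n\up^{N-n}$ is $1$.

\subsubsection*{Finite-size results}

Let $\mathcal F^{\lp}_{N_1,\dots,N_m}$ be the fidelity of the Temperley-Lieb loop model with loop weight $\tau$, defined in \eqref{eq:Floop}. It does not depend on $x$, and it vanishes for $\Delta=-\frac12$.

\begin{theorem}\label{thm:fact}
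Let $0<\gamma<\pi/2$. For each $N$, the Bethe equations \eqref{eq:bethe} have a solution $0<k_1<\dots<k_n<\pi-\gamma$ such that
\begin{equation}\label{eq:fact}
\mathcal F_{N_1,\dots,N_m}=\mathcal F^{\lp}_{N_1,\dots,N_m}+\ln\frac{\prod_{i=1}^mQ_{N_i}(x)}{Q_N(x)},\qquad
Q_N(x)=\prod_{j=1}^n\frac{1+2x\cos k_j+x^2}{\tau+2\cos k_j}.
\end{equation}
At the Heisenberg point, $\mathcal F_{N_1,\dots,N_m}=\mathcal F^{\lp}_{N_1,\dots,N_m}$.
\end{theorem}

At $\Delta=-\frac12$, we obtain the full conjecture of \cite{HL21}. Let $g_{2k}=A_{\mathrm V}(2k+1)$ and $g_{2k+1}=N_8(2k+2)$, where $A_{\mathrm V}$ counts vertically-symmetric alternating sign matrices and $N_8$ counts cyclically-symmetric transpose complement plane partitions. Thus $g_0,g_1,g_2,\ldots=1,1,1,2,3,11,26,\dots$ For $N=2n+e$, we set
\[
d_N(x)=\det_{i,j=1}^n\left((x-1)^2\binom{i+j-2+e}{2j-i-1+e}+x\binom{i+j+e}{2j-i+e}\right).
\]

\begin{theorem}\label{thm:comb}
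For $\Delta=-\frac12$ and every $m\geqslant1$, we have $\mathcal O_{N_1,\dots,N_m}=d_N(x)\prod_{i=1}^mg_{N_i}$.
\end{theorem}

At this anisotropy, \eqref{eq:fact} also gives $\mathcal F_{N_1,\dots,N_m}=\sum_{j=2}^m\mathcal F_{N_1+\dots+N_{j-1},N_j}$. Hence, the asymptotic series of \cite[Theorem 1.2]{HP}, whose error is $o(N^{-1})$, holds unconditionally and extends to all $m$.

\subsubsection*{Asymptotic series}

We fix $\gamma$, $m$ and $\theta>0$, and let $N\to\infty$ with $N_i\geqslant\theta N$ for all $i$. We define $c$ and $0\leqslant\vartheta<\pi-\gamma$ by
\begin{equation}\label{eq:c}
c=1-\frac{6\gamma^2}{\pi(\pi-\gamma)},\qquad \cos\vartheta=\frac{2\sin^2\gamma}{x+x^{-1}-\tau}-\cos\gamma .
\end{equation}

\begin{theorem}\label{thm:Q}
For $-1<\Delta<0$, we have, uniformly in $x>0$,
\[
\mathcal F_{N_1,\dots,N_m}=\mathcal F^{\lp}_{N_1,\dots,N_m}+(m-1)\frac{1-c}{6}\ln N+O(1).
\]
Moreover, $\mathcal F_{N_1,\dots,N_m}(x)-\mathcal F_{N_1,\dots,N_m}(1)$ converges to $(m-1)\,\mathcal C(\vartheta)$, where
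\[
\mathcal C(\vartheta)=\int_0^\infty\frac{\sinh^2(\vartheta t)\sinh(\gamma t)}{t\sinh(\pi t)\sinh((\pi-\gamma)t)\cosh(2\gamma t)}\,\diff t .
\]
\end{theorem}

Our main result determines the exponent of the fidelity.

\begin{theorem}\label{thm:main}
Let $-1<\Delta\leqslant-\frac12$ and $x>0$, or let $\Delta=-1$ and $x=1$. For even $N_1,\dots,N_m$, we have $\mathcal F^{\lp}_{N_1,\dots,N_m}=(m-1)\frac c8\ln N+o(\ln N)$, and
\[
\mathcal F_{N_1,\dots,N_m}=(m-1)\left(\frac18+\frac{\gamma^2}{4\pi(\pi-\gamma)}\right)\ln N+o(\ln N).
\]
\end{theorem}

For $m=2$, the coefficient is the value $\frac16$ of \cite{HP} at $\Delta=-\frac12$, and $\frac18$ for the Heisenberg antiferromagnet. The proof uses a convergence theorem for random-cluster interfaces from the recent preprint \cite{OAI}, which we restate as Theorem \ref{thm:sle}. Theorems \ref{thm:gs}--\ref{thm:Q} do not depend on it.

\subsubsection*{Outline}

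In Section \ref{sec:int}, we embed the loop model into the spin chain and prove Theorem \ref{thm:gs}. Section \ref{sec:overlap} treats the overlaps at finite size. In Section \ref{sec:asy}, we analyse the two terms of \eqref{eq:fact} for large $N$ and compare the outcome with CFT. Section \ref{sec:concl} lists what remains open.

\section{An intertwiner between the loop model and the spin chain}\label{sec:int}

In this section, we construct a map from link patterns to spin states that intertwines the two Hamiltonians. Coincidences between the spectra of loop models and of chains with diagonal boundary fields go back to \cite{ABBBQ,NRG}. The closest earlier construction is due to Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin \cite{MRRS}. They found an intertwiner for a chain of $N-1$ sites, which is the limit $x\to0$ of ours. What we need in addition is the parameter $x$ and the compatibility with concatenation.

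\subsection{Notations}

We write tensor products in $V^N=(\mathbb C^2)^{\otimes N}$ by juxtaposition. The pairing $\langle w|w'\rangle$ is bilinear. We set $\nu_i=(1-\sigma_i^z)/2$ and
\[
q=\ee^{\i\gamma},\qquad a=x+x^{-1}-\tau,\qquad \xi=\dn\up+x\up\dn .
\]
For two boundary fields $h,\bar h$, let
\[
K_N(h,\bar h)=\sum_{i=1}^{N-1}\left(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+-\tau\nu_i\nu_{i+1}\right)+\tau\sum_{i=1}^N\nu_i-h\nu_1-\bar h\nu_N ,
\]
and abbreviate $K_N=K_N(x,x^{-1})$. Then $H=\frac\tau4(N-1)+p+\bar p-K_N$. We have $K_1=-a\nu_1$ and
\begin{equation}\label{eq:glue}
K_{M+M'}=K_M\otimes1+1\otimes K_{M'}+J_{M,M+1},
\end{equation}
where the two-site operator $J$ acts by
\[
J(\up\up)=0,\qquad J(\up\dn)=\xi,\qquad J(\dn\up)=x^{-1}\xi,\qquad J(\dn\dn)=a\,\dn\dn .
\]
Let $\Lambda_\ell(h,\bar h)$ be the largest eigenvalue of $K_N(h,\bar h)$ in the sector with $\ell$ down spins. For real fields, the Perron-Frobenius theorem shows that it is simple and has a positive eigenvector.

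A \textit{link pattern} is a word in matched parentheses (arcs) and defects $|$, with no defect inside an arc. Let $W_{N,\ell}$ be the span of the patterns of length $N$ with $\ell$ arcs. The Temperley-Lieb generator $e_i$ joins the strands ending at $i$ and $i+1$, and creates the arc $(i,i+1)$. A closed loop gives a factor $\tau$, and joining two defects gives $0$.

The matrix of $\mathcal H=\sum_ie_i$ on $W_{N,\ell}$ is non-negative. It is irreducible, because the diagram made of a pattern $\beta$ and the mirror image of a pattern $\alpha$ is a monomial in the $e_i$ that sends $\alpha$ to $\tau^\ell\beta$. We call its Perron-Frobenius eigenvalue $\Lambda^{\lp}_\ell$. For $\ell=n$, let $\phi_N$ be the positive eigenvector whose coefficient on the pattern with the arcs $(i,2n+1-i)$ is $1$.

On $W_{N,n}$, the \textit{loop form} $(\alpha,\beta)$ is $\tau$ raised to the number of closed loops formed by $\alpha$ and the mirror image of $\beta$. It is symmetric, and $\mathcal H$ is self-adjoint for it. Writing concatenation as a product, we define
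\begin{equation}\label{eq:Floop}
\mathcal F^{\lp}_{N_1,\dots,N_m}=-\ln\frac{(\phi_N,\phi_{N_1}\cdots\phi_{N_m})^2}{(\phi_N,\phi_N)\prod_i(\phi_{N_i},\phi_{N_i})}.
\end{equation}

\subsection{The intertwiner}

On $V^M$, we consider the lowering operator
\[
Y=(x-q)\sum_{j=1}^M(-q)^{\sigma_1^z+\dots+\sigma_{j-1}^z}\,\sigma_j^- ,
\]
with $Y=0$ on $V^0=\mathbb C$. It acts as a derivation on products of vectors of magnetisation zero. For two such vectors $w_1,w_2$, the definition and the identity $(x-q)(x-q^{-1})=xa$ give
\begin{equation}\label{eq:Y}
Y\xi=xa\,\dn\dn,\qquad Y(w_1\up w_2)=(Yw_1)\up w_2+(x-q)w_1\dn w_2-q\,w_1\up(Yw_2).
\end{equation}

\begin{lemma}\label{lem:comm}
If $M\geqslant2$ and $w\in V^M$ has magnetisation zero, then $[K_M,Y]w=-a(x\sigma_1^-+\sigma_M^-)w$.
\end{lemma}
\begin{proof}
By \eqref{eq:glue}, $K_M(q^{-1},q)$ is the sum of the operators $J_{i,i+1}$ at $x=q^{-1}$. A check on two sites shows that each of them commutes with $Y$. This is the quantum-group symmetry of \cite{PS}. The remainder of $K_M$ is $(q^{-1}-x)\nu_1+(q-x^{-1})\nu_M$. The claim follows from $[\nu_1,Y]=(x-q)\sigma_1^-$ and $[\nu_M,Y]w=-q^{-1}(x-q)\sigma_M^-w$.
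\end{proof}

For $w$ of magnetisation zero, we set
\[
\{w\}=\dn w\up+x\up w\dn+\up(Yw)\up ,
\]
so that $\{1\}=\xi$. We define a linear map $v:W_{N,\ell}\to V^N$ recursively by
\[
v(\emptyset)=1,\qquad v(|)=\up,\qquad v(\alpha\beta)=v(\alpha)v(\beta),\qquad v\bigl((\alpha)\bigr)=\{v(\alpha)\}.
\]

\begin{proposition}\label{prop:int}
We have $K_Nv(\alpha)=v(\mathcal H\alpha)$ for every link pattern $\alpha$ of length $N$.
\end{proposition}
\begin{proof}
We use induction on $N$, starting from $K_1\up=0$ and $K_2\xi=\tau\xi$. Below, $w_1=v(\alpha_1)$ and $w_2=v(\alpha_2)$ are the images of two possibly empty patterns without defects.

\medskip\noindent\textit{Step 1: Concatenations.} By \eqref{eq:glue}, it suffices to show that $J$ acts like $e_i$ at the junction of two blocks, each of which is a defect or an arc with its contents. We find $J(\up\up)=0$, $J(\up\{w_2\})=\xi w_2\up$ and $J(\{w_1\}\up)=\up w_1\xi$. Moreover, the first identity of \eqref{eq:Y} gives
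\[
J(\{w_1\}\{w_2\})=(\dn w_1+\up Yw_1)\xi w_2\up+\up w_1\xi\bigl(xw_2\dn+(Yw_2)\up\bigr)+xa\,\up w_1\dn\dn w_2\up=\{w_1\xi w_2\}.
\]
These vectors are the images of $0$, $()\alpha_2|$, $|\alpha_1()$ and $(\alpha_1()\alpha_2)$, as required.

\medskip\noindent\textit{Step 2: An outer arc.} Let $\alpha=(\beta)$, where $\beta$ has length $M=N-2\geqslant2$, and let $w=v(\beta)$. By \eqref{eq:glue} and Lemma \ref{lem:comm}, we have $K_N\{w\}=\{K_Mw\}+T_1+T_2$, where
\[
T_1=J_{1,2}\{w\}-a\dn w\up-ax\up(\sigma_1^-w)\up,\qquad T_2=J_{N-1,N}\{w\}-ax\up w\dn-a\up(\sigma_M^-w)\up .
\]
By induction, $\{K_Mw\}$ accounts for $e_2,\dots,e_{N-2}$. It remains to identify $T_1$ and $T_2$.

First, we write $w=\dn w_{\dn}+\up w_{\up}$. The coefficient of $\dn$ at the first site of $Yw$ is $(x-q)w_{\up}-q^{-1}Yw_{\dn}$. Using $x^{-1}-a=\tau-x$, we obtain
\[
T_1=\xi\bigl(q^{-1}(w_{\up}-Yw_{\dn})\up+xw_{\dn}\dn\bigr).
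\]
If $\beta=(\alpha_1)\alpha_2$, then $w_{\dn}=w_1\up w_2$ and $w_{\up}=xw_1\dn w_2+(Yw_1)\up w_2$. By \eqref{eq:Y}, we have $w_{\up}-Yw_{\dn}=qw_1(\dn w_2+\up Yw_2)$. Hence $T_1=\xi w_1\{w_2\}=v(e_1\alpha)$.

Second, we write $w=w^{\dn}\dn+w^{\up}\up$. The coefficient of $\dn$ at the last site of $Yw$ is $Yw^{\dn}-q^{-1}(x-q)w^{\up}$. We obtain
\[
T_2=\bigl(x^{-1}\dn w^{\dn}+\up(x^{-1}Yw^{\dn}+qw^{\up})\bigr)\xi .
\]
If $\beta=\alpha_1(\alpha_2)$, then $w^{\dn}=xw_1\up w_2$ and $w^{\up}=w_1(\dn w_2+\up Yw_2)$. By \eqref{eq:Y}, we have $x^{-1}Yw^{\dn}+qw^{\up}=(Yw_1)\up w_2+xw_1\dn w_2$. Hence $T_2=\{w_1\}w_2\xi=v(e_{N-1}\alpha)$.
\end{proof}

\begin{lemma}\label{lem:v}
Let $\alpha\in W_{N,\ell}$ be a pattern.
\begin{enumerate}
\item[(i)] The vector $v(\alpha)$ is a polynomial in $x$ of degree at most $\ell$.
\item[(ii)] In the lexicographic order with $\dn<\up$, the first configuration occurring in $v(\alpha)$ has its down spins at the left ends of the arcs, and its coefficient is $1$. In particular, $v$ is injective.
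\item[(iii)] For $\ell=n$ and $x=q$, we have $\langle v(\alpha)|v(\beta)\rangle=q^n(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements follow from the recursion. For $x=q$, we have $Y=0$, so each arc carries the vector $q^{1/2}(q^{-1/2}\dn\up+q^{1/2}\up\dn)$. The pairing is then a sum over orientations of the strands, with a weight $q^{\pm1/2}$ for each half-turn. A closed loop gives $q+q^{-1}=\tau$, and the defect line, if present, gives $1$.
\end{proof}

\subsection{The ground state}

\begin{proposition}\label{prop:low}
Let $0<\tau\leqslant2$ and $x>0$. For $\ell\leqslant n$, we have $\Lambda_\ell(x,x^{-1})=\Lambda_\ell^{\lp}$, and this number is strictly increasing in $\ell$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:int} and the injectivity of $v$, $\Lambda^{\lp}_\ell$ is an eigenvalue of $K_N$ with $\ell$ down spins. It is continuous in $\tau$, and $\Lambda_\ell$ is continuous and simple. Hence, the set of $(\tau,x)$ where the two coincide is open and closed. It contains $(2,1)$, because there $Y=0$ and $v$ has non-negative entries. This proves the equality.

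Next, let $\iota:W_{N,\ell-1}\to W_{N,\ell}$ join the two leftmost defects into an arc. For a pattern $\alpha$, we have $e_i\iota\alpha=\iota e_i\alpha$ whenever $e_i\alpha\neq0$. Thus $\mathcal H\iota-\iota\mathcal H$ has non-negative entries. It is non-zero, as a pattern starting with two defects shows. Pairing it with the positive left and right Perron-Frobenius vectors gives $\Lambda^{\lp}_\ell>\Lambda^{\lp}_{\ell-1}$.
\end{proof}

For $\ell>n$, we use the monotonicity of the height function, a familiar tool for the six-vertex model. We rely on the four functions theorem \cite{AD}: if non-negative functions on a finite distributive lattice obey $f_1(s)f_2(s')\leqslant f_3(s\wedge s')f_4(s\vee s')$ for all $s,s'$, then $\sum f_1\sum f_2\leqslant\sum f_3\sum f_4$. A function $f$ is \textit{log-supermodular} if this hypothesis holds with all $f_i=f$. By the theorem, summing such a function over one factor of a product lattice preserves the property.

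\begin{lemma}\label{lem:mono}
For $\tau\geqslant0$ and real $h,\bar h$, the expectations of $\nu_1$ and $\nu_N$ in the eigenvector of $\Lambda_\ell(h,\bar h)$ are strictly increasing in $\ell$.
\end{lemma}
\begin{proof}
We encode a configuration by the heights $s_j=\nu_1+\dots+\nu_j$. They form a distributive lattice under pointwise minimum and maximum. Since $\nu_i\nu_{i+1}=(s_{i+1}-s_{i-1}-1)_+$ is a convex function of a difference, the exponential of a positive multiple of the diagonal part of $K_N(h,\bar h)$ is log-supermodular. The matrix elements of $1+\epsilon(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+)$ are $\epsilon^{|s_i-s_i'|}\prod_{j\neq i}\delta_{s_j,s_j'}$, which is log-supermodular in $(s,s')$ for $0<\epsilon\leqslant1$. By the Trotter formula, $\ee^{tK_N(h,\bar h)}$ maps the constant function to a log-supermodular one.

Let $P$ and $P'$ be the probability distributions given by the squared Perron-Frobenius vectors of the sectors $\ell$ and $\ell+1$. If $s$ and $s'$ lie in these sectors, then so do $s\wedge s'$ and $s\vee s'$, respectively. Letting $t\to\infty$, we obtain $P(s)P'(s')\leqslant P(s\wedge s')P'(s\vee s')$.

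Now let $E=\{s_1=1\}$, $s\in E$ and $s'\notin E$. Then $s\wedge s'\notin E$ and $s\vee s'\in E$. Moreover, $s\vee s'$ differs from $s^*=\dn^{\ell+1}\up^{N-\ell-1}$, because $s_{\ell+1},s'_{\ell+1}\leqslant\ell$. The four functions theorem gives
\[
P(E)\bigl(1-P'(E)\bigr)\leqslant\bigl(1-P(E)\bigr)\bigl(P'(E)-P'(s^*)\bigr).
\]
Since $P(E)<1$ and $P'(s^*)>0$, we conclude that $P(E)<P'(E)$. The claim for $\nu_N$ follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
Let $\ell>n$, and consider the difference $\Lambda_\ell-\Lambda_{N-\ell}$ at the fields $(x-t,x^{-1}-t)$. By first-order perturbation theory and Lemma \ref{lem:mono}, it is strictly increasing in $t$. It vanishes at $t=a/2$, where $h+\bar h=\tau$ and $K_N(h,\bar h)$ commutes with the product of spin reversal and reflection.

For $\gamma>0$, we have $a>0$, so $\Lambda_\ell<\Lambda_{N-\ell}\leqslant\Lambda_n$ at $t=0$. At the Heisenberg point, $a=0$ and $N$ is even, so $\Lambda_\ell=\Lambda_{N-\ell}<\Lambda_n$. Together with Proposition \ref{prop:low}, this shows that $E_0=\frac\tau4(N-1)+p+\bar p-\Lambda_n^{\lp}$ is the non-degenerate ground-state eigenvalue. For $\tau=1$, each column of $\mathcal H$ on $W_{N,n}$ sums to $N-1$, so $\Lambda_n^{\lp}=N-1$.
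\end{proof}

By Lemma \ref{lem:v}(ii), our normalisations agree:
\begin{equation}\label{eq:psi}
\psi_N=v(\phi_N).
\end{equation}

\section{The overlap}\label{sec:overlap}

We now compare the spin-chain pairing with the loop form. Their ratio is a polynomial in $x$, which we identify with Baxter's $Q$-function in Section \ref{sec:bethe}.

\subsection{Factorisation}

We define $Q_N(x)=\langle\psi_N|\psi_N\rangle/(\phi_N,\phi_N)$. By Lemma \ref{lem:v}, it is a polynomial of degree at most $2n$ with $Q_N(q)=q^n$.

\begin{proposition}\label{prop:fact}
We have $\langle\psi_N|v(\alpha)\rangle=Q_N(x)(\phi_N,\alpha)$ for all $\alpha\in W_{N,n}$. Consequently,
\[
\mathcal O_{N_1,\dots,N_m}=Q_N(x)\,(\phi_N,\phi_{N_1}\cdots\phi_{N_m}),
\]
and the first identity of \eqref{eq:fact} holds.
\end{proposition}
\begin{proof}
The matrix $K_N$ is symmetric. By Proposition \ref{prop:int}, the linear form $\alpha\mapsto\langle\psi_N|v(\alpha)\rangle$ is therefore a left eigenvector of $\mathcal H$ for the simple eigenvalue $\Lambda^{\lp}_n$. So is the non-zero form $\alpha\mapsto(\phi_N,\alpha)$. The two are proportional, and $\alpha=\phi_N$ fixes the constant. Finally, \eqref{eq:psi} gives $\psi_{N_1}\otimes\dots\otimes\psi_{N_m}=v(\phi_{N_1}\cdots\phi_{N_m})$.
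\end{proof}

\subsection{The combinatorial point}

\begin{proof}[Proof of Theorem \ref{thm:comb}]
For $\tau=1$, we have $(\alpha,\beta)=1$ for all patterns. Let $\bar g_N$ be the sum of the coefficients of $\phi_N$, with $\bar g_0=1$. Then $\mathcal F^{\lp}=0$, and Proposition \ref{prop:fact} becomes
\[
\mathcal O_{N_1,\dots,N_m}=Q_N\bar g_N\prod_i\bar g_{N_i}.
\]
By \cite[Theorem 1.1]{HP}, we have $\mathcal O_{N_1,N_2}=d_Ng_{N_1}g_{N_2}$ for all $N_1,N_2\geqslant0$ that are not both odd. We compare the two formulas for $(N_1,N_2)=(N,0)$ and $(N-2,2)$. Since $\bar g_2=g_2=1$, this gives $\bar g_N/g_N=\bar g_{N-2}/g_{N-2}$. As $\bar g_1=g_1$ and $\bar g_0=g_0$, we obtain $\bar g_N=g_N$ and $Q_N\bar g_N=d_N$.
\end{proof}

\subsection{The Bethe roots}\label{sec:bethe}

For $j=1,2$, let $\theta_j(\lambda)=2\arctan(\cot(j\gamma/2)\tanh\lambda)$. The change of variables $k=\theta_1(\lambda)$ maps $\lambda>0$ onto $0<k<\pi-\gamma$, and
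\begin{equation}\label{eq:energy}
\tau+2\cos k=\frac{2\sin^2\gamma}{\cosh2\lambda-\cos\gamma}.
\end{equation}
The Bethe equations for $k_j=\theta_1(\lambda_j)$, $1\leqslant j\leqslant n$, are
\begin{equation}\label{eq:bethe}
z(\lambda_j)=j,\qquad 2\pi z(\lambda)=2N\theta_1(\lambda)+\theta_2(2\lambda)-\sum_{l=1}^n\bigl(\theta_2(\lambda-\lambda_l)+\theta_2(\lambda+\lambda_l)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
At the Heisenberg point, $x=q=1$ and hence $Q_N=1$. For $\gamma>0$, it remains to prove the product formula for $Q_N$. We do so for small $\tau$, and then continue in $\gamma$ in the spirit of Yang and Yang \cite{YY}.

\medskip\noindent\textit{Step 1: Small $\tau$.} Let $u_j=\ee^{\i k_j}$ and $S(u,u')=1+\tau u+uu'$. Suppose that
\begin{equation}\label{eq:abbbq}
u_j^{2N}\frac{(u_j+h)(u_j+\bar h)}{(1+hu_j)(1+\bar hu_j)}=\prod_{l\neq j}\frac{S(u_j,u_l)S(u_j,u_l^{-1})}{S(u_l,u_j)S(u_l^{-1},u_j)},\qquad1\leqslant j\leqslant n .
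\end{equation}
By \cite{ABBBQ}, the associated coordinate Bethe vector, if non-zero, is an eigenvector of $K_N(h,\bar h)$ with the eigenvalue $\sum_j(\tau+2\cos k_j)$.

At $(\tau,h,\bar h)=(0,1,1)$, the chain consists of free fermions with the energies $2\cos(\pi j/N)$, $1\leqslant j\leqslant N$. The solution $k_j=\pi j/N$ gives a non-zero Slater determinant with the eigenvalue $\Lambda_n$. The Jacobian of the logarithm of \eqref{eq:abbbq} is a non-zero multiple of the identity there. Hence, the solution extends analytically to nearby parameters, where it still gives $\Lambda_n$.

On the curve $(h,\bar h)=(x,x^{-1})$, the boundary factor in \eqref{eq:abbbq} is identically $1$, so the roots and the Jacobian do not depend on $x$. The $h$-derivative of the phase of this factor is $-2\sin k_j/(1+2x\cos k_j+x^2)$. For small $\tau>0$ and $x$ near $1$, we thus have
\[
-\frac{\langle\psi_N|\nu_1\psi_N\rangle}{\langle\psi_N|\psi_N\rangle}=\frac{\partial\Lambda_n}{\partial h}=\sum_{j=1}^n\frac{c_j}{1+2x\cos k_j+x^2}.
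\]
The coefficients $c_j$ are independent of $x$, and tend to $-2\sin^2(\pi j/N)/N\neq0$ as $\tau\to0$. This identity of rational functions shows that $Q_N$ vanishes at the $2n$ distinct points $-\ee^{\pm\i k_j}$. The degree bound and $Q_N(q)=q^n$ give the product formula.

The vector $\psi_N$ is real and non-zero at $x=0$, so $Q_N(0)>0$. This means that $\prod_j(\tau+2\cos k_j)>0$. For small $\tau$, the factors with $j<n$ are positive, hence so is the last one. Therefore $k_j=\theta_1(\lambda_j)$ with $0<\lambda_1<\dots<\lambda_n$. In these variables, the logarithm of \eqref{eq:abbbq} is \eqref{eq:bethe}.

\medskip\noindent\textit{Step 2: Continuation.} By \eqref{eq:psi}, the coefficients of $Q_N(x)/Q_N(0)$ are real-analytic in $0<\gamma<\pi/2$. Hence, this polynomial always equals $\prod_j(1+xy_j+x^2)$, where the $y_j$ are the roots of a real monic polynomial with analytic coefficients. No $y_j$ equals $-\tau$, because $Q_N(q)\neq0$.

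Let $(\gamma_0,\pi/2)$ be the maximal interval on which the $y_j$ are distinct and lie in $(-\tau,2)$. On it, they are analytic in $\gamma$, so \eqref{eq:bethe} persists with $y_j=2\cos\theta_1(\lambda_j)$. Suppose that $\gamma_0>0$. Since $y_j\neq-\tau$, the $\lambda_j$ have finite limits at $\gamma_0$, and these still obey \eqref{eq:bethe}. As $z(0)=0$ and $z(\lambda_j)=j$, the limits are distinct and positive. Simple real roots persist under real perturbations, which contradicts maximality.
\end{proof}

\section{The asymptotic series}\label{sec:asy}

We treat the two terms of \eqref{eq:fact} separately. Section \ref{sec:Q} deals with the $Q$-function and proves Theorem \ref{thm:Q}. Section \ref{sec:loop} deals with the loop fidelity and proves Theorem \ref{thm:main}. The comparison with CFT follows in Section \ref{sec:cft}.

\subsection{The $Q$-function}\label{sec:Q}

We use the counting-function method; see \cite{Koz,DKKMT} for rigorous versions in the periodic case. By \eqref{eq:energy} and \eqref{eq:c}, we have
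\begin{equation}\label{eq:lnQ}
\ln Q_N(x)=n\ln\frac{xa}{2\sin^2\gamma}+\sum_{j=1}^nf_\vartheta(\lambda_j),\qquad f_\vartheta(\lambda)=\ln(\cosh2\lambda+\cos\vartheta).
\end{equation}
Let $\mathcal K=\theta_2'/2\pi$. Let $M$ be the odd function equal to $j+\frac12$ on $(\lambda_j,\lambda_{j+1})$, where $\lambda_0=0$ and $\lambda_{n+1}=\infty$. Then
\[
z=F-\mathcal K*M,\qquad 2\pi F(\lambda)=2N\theta_1(\lambda)+\theta_2(2\lambda)+\theta_2(\lambda).
\]
The Fourier transform of $\theta_j'/2\pi$ is $\sinh((\pi-j\gamma)\omega/2)/\sinh(\pi\omega/2)$. The inverse of $1+\mathcal K*$ is therefore $1-\mathcal R*$, where
\[
\hat{\mathcal R}(\omega)=\frac{\sinh((\pi-2\gamma)\omega/2)}{\sinh((\pi-\gamma)\omega/2)}\cdot\frac1{2\cosh(\gamma\omega/2)} .
\]
Both factors are Fourier transforms of positive functions. Hence $\mathcal R$ is a positive Schwartz function of mass $r=\frac{\pi-2\gamma}{2(\pi-\gamma)}<\frac12$. We set $z_0=F-\mathcal R*F=N\zeta+b$, where $\zeta$ and $b$ are the odd functions with
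\[
\zeta'(\lambda)=\frac1{\gamma\cosh(\pi\lambda/\gamma)},\qquad \widehat{b'}(\omega)=\frac{\hat{\mathcal K}(\omega/2)+\hat{\mathcal K}(\omega)}{1+\hat{\mathcal K}(\omega)} .
\]
In particular, $z_0(\infty)=N/2+r$. The functions $s=z-M$ and $X=z_0-M$ obey
\begin{equation}\label{eq:nlie}
z=z_0+\mathcal R*s=z_0+\mathcal K*X,\qquad X=s-\mathcal R*s .
\end{equation}
The limit $X_\infty$ of $X$ at $+\infty$ is $r-\frac12$ for even $N$, and $r$ for odd $N$. Finally, let $\lambda_*=\frac\gamma\pi\ln N$, so that $N\zeta'(\lambda)$ is comparable to $\ee^{\pi(\lambda_*-|\lambda|)/\gamma}$. Below, constants depend only on $\gamma$.

\begin{lemma}\label{lem:roots}
The function $X$ is bounded uniformly in $N$, and $\lambda_n\leqslant\lambda_*+C$. Moreover, $X$ has a primitive $P$ such that $|P(\lambda)|\leqslant C(1+(|\lambda|-\lambda_*)_+)$, and $P\to0$ pointwise as $N\to\infty$.
\end{lemma}
\begin{proof}
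\textit{Step 1: Boundedness.} From \eqref{eq:bethe}, we find $z(\infty)=n+\frac12-\frac\gamma\pi+(N-2n)(1-\frac\gamma\pi)$, which lies between $n$ and $n+\frac32$. Since $\zeta$ is increasing, \eqref{eq:nlie} shows that $z$ decreases by at most $2\|b\|_\infty+2r\|s\|_\infty$ over any interval. Comparing $z(\lambda)$ with $z(\lambda_j)$ and $z(\lambda_{j+1})$, we obtain
\[
\|s\|_\infty\leqslant1+2\|b\|_\infty+2r\|s\|_\infty .
\]
As $r<\frac12$, both $s$ and $X$ are bounded uniformly in $N$.

\medskip\noindent\textit{Step 2: The largest root.} Let $o_T(1)$ denote a term that vanishes as $T\to\infty$, uniformly in $N$. Since $M\leqslant n+\frac12$, we have $X\geqslant X_\infty-o_T(1)$ to the right of $\lambda_*+T/2$. The kernel $\mathcal K$ is positive and integrable, so $z=z_0+\mathcal K*X\geqslant z(\infty)-o_T(1)$ to the right of $\lambda_*+T$. For large $T$, this exceeds $n=z(\lambda_n)$.

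\medskip\noindent\textit{Step 3: Oscillations.} By \eqref{eq:nlie}, the first two derivatives of $z-N\zeta$ are bounded. For a large constant $T$, we therefore have $z'\geqslant N\zeta'/2\geqslant1$ and $|z''|\leqslant Cz'$ on $[0,\lambda_*-T]$. Let $\lambda_j$ be the last root in this interval. Since $s$ is bounded, $\lambda_j\geqslant\lambda_*-C$. On $[0,\lambda_j]$, we have $s=z-\lfloor z\rfloor-\frac12$, which is a periodic function of $z$ with mean zero. An integration by parts gives
\[
\left|\int_0^\lambda s\right|\leqslant C\left(\frac1{z'(0)}+\frac1{z'(\lambda)}+\int_0^\lambda\frac{|z''|}{z'^2}\right)\leqslant C\ee^{\pi(\lambda-\lambda_*)/\gamma},\qquad0\leqslant\lambda\leqslant\lambda_j .
\]
Since $s$ is odd and bounded, its primitive $P_0(\lambda)=\int_0^\lambda s$ has the two stated properties. They pass to $P=P_0-\mathcal R*P_0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
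We write $\diff M=\diff z_0-\diff X$ and integrate by parts. Since $X(0^+)=-\frac12$, we obtain
\begin{equation}\label{eq:sum}
\sum_{j=1}^nf(\lambda_j)=N\int_0^\infty f\zeta'+\int_0^\infty fb'-f(0)\left(\tfrac12+X_\infty\right)+\int_0^\infty f'\,(X-X_\infty)
\end{equation}
for $f=f_\vartheta$. The quantities $f(0)$, $\|f'\|_\infty$, $\|f''\|_1$ and $\sup_\lambda|f(\lambda)-2|\lambda||$ are bounded uniformly in $0\leqslant\vartheta\leqslant\pi-\gamma$. By Lemma \ref{lem:roots}, we have $X=z_0-n-\frac12$ beyond $\lambda_*+C$, so $\int_{\lambda_*}^\infty|X-X_\infty|=O(1)$. Furthermore, $\int_0^{\lambda_*}f'X=O(1)$, by an integration by parts with the primitive $P$. Hence
\[
\sum_{j=1}^nf_\vartheta(\lambda_j)=N\int_0^\infty f_\vartheta\zeta'-2X_\infty\lambda_*+O(1).
\]
For even $N$, we have $-2X_\infty\lambda_*=\frac{1-c}6\ln N$. We insert this into \eqref{eq:lnQ} and \eqref{eq:fact}. The terms linear in $N$ and $n$ cancel. If one $N_i$ is odd, then its logarithmic term cancels that of $N$ up to $O(1)$. This proves the first claim.

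For the second claim, we note that $x=1$ corresponds to $\vartheta=0$, and apply \eqref{eq:sum} to $f=f_\vartheta-f_0$. This function decays exponentially with its derivatives, so $\int_0^\infty f'X\to0$ by Lemma \ref{lem:roots}. Thus the sum minus its linear term converges to
\[
\int_0^\infty fb'-\frac{f(0)}2=\frac1{4\pi}\int_{\mathbb R}\hat f\,\bigl(\widehat{b'}-1\bigr)\,\diff\omega,\qquad\text{where}\quad\hat f(\omega)=-2\pi\frac{\cosh(\vartheta\omega/2)-1}{\omega\sinh(\pi\omega/2)} .
\]
The substitution $\omega=4t$ turns this integral into $\mathcal C(\vartheta)$.
\end{proof}

\subsection{The loop fidelity}\label{sec:loop}

Throughout this section, $1\leqslant\tau\leqslant2$ and all $N_i$ are even. We write the loop fidelity as an interaction between slits in a critical random-cluster model. We then decompose this interaction into dyadic scales, and compute each scale from the behaviour of SLE under a change of domain. The link between this behaviour and the central charge is due to Lawler, Schramm and Werner \cite{LSW}. We use the domain Markov property, the FKG inequality and the comparison of boundary conditions freely \cite{Gri}.

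\subsubsection*{The random-cluster representation}

We tile $[0,N]\times[-2T,2T]$ with unit squares. Each tile carries one of the two non-crossing pairings of the midpoints of its sides. The points $(i,j)$ with odd $i+j$ are called \textit{vertices}. We close the strands with half-circles around the boundary vertices, and give each loop the weight $\tau$.

Two consecutive rows act on $W_{N,n}$ as the isotropic double-row transfer matrix $\mathcal D$. It is self-adjoint for the loop form and commutes with $\mathcal H$ \cite{BPO,PRZ}. It is a non-negative combination of diagrams, among which are the identity and all $e_i$. Hence $\mathcal D$ is primitive, and $\mathcal D^T\alpha$, suitably normalised, converges to $\phi_N$ for every pattern $\alpha$.

The diagonals of the tiles that join two vertices form a rotated square lattice. Such an edge is \textit{open} if no loop crosses it. By Euler's formula, the weight of a set $\omega$ of open edges with $k(\omega)$ clusters is proportional to $\tau^{2k(\omega)+|\omega|}$. This is the critical random-cluster model with cluster weight $\tau^2$ and free boundary conditions.

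Consider the $m-1$ vertical lines at the abscissae $N_1+\dots+N_i$. We replace each vertex on them by a left and a right copy, joined by an \textit{auxiliary edge}. Auxiliary edges are always open and are not counted in $|\omega|$. Deleting one cuts the two neighbouring strands and recloses them with half-circles on both sides. For a set $U$ of edges of either kind, let $Z(U)$ be the partition function of the graph with these edges and the fixed vertex set. For disjoint $L,L'\subset U$, we define
\[
w_U(L)=\frac{Z(U\setminus L)}{Z(U)},\qquad I_U(L,L')=\ln\frac{w_{U\setminus L'}(L)}{w_U(L)} .
\]
The quantity $I_U$ is symmetric and obeys the chain rule
\begin{equation}\label{eq:chain}
I_U(L_1\cup L_2,L')=I_U(L_1,L')+I_{U\setminus L_1}(L_2,L').
\end{equation}
Let $G$ be the set of all edges, and let $A$ and $B$ be the sets of auxiliary edges at positive and negative heights. The convergence of $\mathcal D^T\alpha$ gives
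\begin{equation}\label{eq:FI}
\mathcal F^{\lp}_{N_1,\dots,N_m}=\lim_{T\to\infty}\ln\frac{Z(G)\,Z(G\setminus(A\cup B))}{Z(G\setminus A)\,Z(G\setminus B)}=\lim_{T\to\infty}I_G(A,B).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $L\subset U'\subset U$. Let $\partial$ be a set of vertices that contains all those where $U'$ is attached to $U\setminus U'$, and let a superscript $1$ indicate that $\partial$ is wired. Then
\[
w_{U'}(L)\,\mathbb P^1_{U'}(L\not\leftrightarrow\partial)\leqslant w^1_{U'}(L)\leqslant w_U(L)\leqslant w_{U'}(L).
\]
In particular, $0\leqslant I_U(L,L')\leqslant\ln\bigl(w_{U'}(L)/w^1_{U'}(L)\bigr)$ if $L'$ is disjoint from $U'$.
\end{lemma}
\begin{proof}
The ratio $w_U(L)$ is the expectation of $\chi\tau^{2j}$. Here, $\chi$ indicates that the ordinary edges of $L$ are closed, and $j$ is the number of clusters created by deleting the auxiliary edges of $L$. This function decreases when edges are opened or vertices are wired. Conditioning on the configuration outside $U'$ and comparing boundary conditions gives the last two inequalities.

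For the first one, we condition on the cluster of $\partial$. If it does not reach $L$, then the remaining edges form a subset $U''\supset L$ of $U'$ with free boundary conditions, and $w_{U''}(L)\geqslant w_{U'}(L)$.
\end{proof}

We need the crossing estimate of \cite{DST}. For $1\leqslant\tau\leqslant2$ and all large $\rho$, under the wired measure on a disc of radius $2\rho$, the concentric disc of radius $\rho$ is disconnected from the boundary with a probability bounded away from zero. Deleting edges only increases this probability. We apply the estimate in concentric annuli if $\rho'/\rho$ is large, and to a bounded number of smaller discs with the FKG inequality otherwise. By Lemma \ref{lem:compare}, there are $C,\delta,\rho_0>0$ such that, for every $U$,
\begin{equation}\label{eq:mix}
0\leqslant I_U(L,L')\leqslant C(\rho/\rho')^\delta\qquad\text{if }\operatorname{diam}L\leqslant\rho,\quad\operatorname{dist}(L,L')\geqslant\rho'\geqslant\rho\geqslant\rho_0 .
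\end{equation}

\subsubsection*{Interfaces}

We now rescale the lattice and let its mesh tend to zero. A \textit{polygon} is a bounded simply connected domain whose boundary consists of finitely many horizontal and vertical segments. Slits made of deleted auxiliary edges are allowed. We round its corners to lattice points with even coordinates and identify it with its set of edges. A polygon without slits is then bounded by a simple closed lattice path.

\begin{theorem}[{\cite[Theorem 1.1(i)]{OAI}}]\label{thm:sle}
Let $1\leqslant\tau=2\cos\gamma\leqslant2$. Consider simple closed paths on square lattices of vanishing mesh, each with two marked vertices. Suppose that their marked parametrisations converge uniformly to that of a bounded Jordan domain with two distinct marked boundary points. Wire one arc and leave the other free. Then the interface of the critical random-cluster model with cluster weight $\tau^2$ converges in law, uniformly up to reparametrisation, to chordal $\mathrm{SLE}_\kappa$ with $\kappa=4\pi/(\pi-\gamma)$.
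\end{theorem}

We note that $c=(3\kappa-8)(6-\kappa)/2\kappa$. We also use three standard facts about $\mathrm{SLE}_\kappa$ for $4\leqslant\kappa\leqslant6$.
\begin{enumerate}
\item[(a)] The curve stays within any given distance of a given simple crosscut between the marked points with positive probability \cite{MW,TY}. We call this event a \textit{tube}. For all but countably many distances, it is a continuity set, and we only use such distances.
\item[(b)] Let $L$ be attached to the interior of one boundary arc of $\Omega$, with $\Omega\setminus L$ a Jordan domain. On the curves $\eta$ that keep a positive distance from $L$, the density of SLE in $\Omega\setminus L$ with respect to SLE in $\Omega$ is a constant times $\exp(c\,\mu(\Omega;\eta,L))$ \cite{LSW}, \cite[Section 2.3]{BPW}. Here, $\mu(\Omega;E,E')$ is the Brownian loop measure of the loops in $\Omega$ that meet both $E$ and $E'$. It is conformally invariant, and finite for disjoint compact sets.
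\item[(c)] The measure $\mu$ is normalised as follows \cite{LSW,LW}. If a slit grows from $0$ in the upper half-plane $\mathbb H$ during the Loewner time $\diff t$, then the loops meeting it and a hull $L$ have the mass $-\frac16\mathrm Sh(0)\,\diff t$. Here, $h$ maps $\mathbb H\setminus L$ conformally onto $\mathbb H$, and $\mathrm S$ is the Schwarzian derivative.
\end{enumerate}

Let $U$ be a polygon without slits, with one wired arc, and let $L$ be a rectangle attached to the free arc. Let $\mathbb P$ and $\tilde{\mathbb P}$ be the laws of the interface $\eta$ in $U$ and in $U\setminus L$. Then $\tilde{\mathbb P}$ is $\mathbb P$ conditioned on $L$ being closed. If $\eta$ stays away from $L$, then the unexplored edges on its free side form a set $U_\eta\supset L$ with free boundary conditions. For a tube $\mathcal E$ that avoids $L$, Bayes' formula gives
\begin{equation}\label{eq:bayes}
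\frac{\tilde{\mathbb P}(\mathcal E)}{\mathbb P(\mathcal E)}=\frac{\mathbb E[w_{U_\eta}(L)\mid\mathcal E]}{w^1_U(L)} .
\end{equation}

The next lemma lets us thicken slits, to which Theorem \ref{thm:sle} does not apply directly.

\begin{lemma}\label{lem:stab}
Let $\Sigma$ be a union of closed boundary segments of a polygon $U$, and let $\Sigma^\epsilon$ be its $\epsilon$-neighbourhood in the supremum norm. If $L$ is at a fixed positive distance from $\Sigma$, then
\[
\lim_{\epsilon\to0}\ \limsup_{\mathrm{mesh}\to0}I_U(\Sigma^\epsilon,L)=0 .
\]
\end{lemma}
\begin{proof}
We fix a small $\rho$. We split $\Sigma^\epsilon$ into the parts within distance $\rho$ of the corners and endpoints of $\Sigma$, and finitely many rectangular layers of width $\epsilon$. The two sides of a slit are treated separately. We apply \eqref{eq:chain}, removing the layers first. By \eqref{eq:mix}, the other parts contribute $O(\rho^\delta)$.

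For small $\epsilon$, each layer $L_0$ lies along the middle of one side of a rectangle $U'\subset U$. We choose $U'$ independent of $\epsilon$, with this side on the boundary of $U$, and disjoint from $L$ and the other layers. We wire its three other sides. By Lemma \ref{lem:compare}, the layer contributes at most $\ln(w_{U'}(L_0)/w^1_{U'}(L_0))$.

Let $\mathcal E$ be a fixed tube in $U'$ that avoids $L_0$ for small $\epsilon$. Since $w_{U'_\eta}(L_0)\geqslant w_{U'}(L_0)$, equation \eqref{eq:bayes} bounds the contribution by $\ln(\tilde{\mathbb P}(\mathcal E)/\mathbb P(\mathcal E))$. Along any sequence where both $\epsilon$ and the mesh tend to zero, $U'$ and $U'\setminus L_0$ converge to the same marked rectangle. By Theorem \ref{thm:sle} and (a), the two probabilities have the same positive limit. Finally, we let $\rho\to0$.
\end{proof}

\begin{proposition}\label{prop:scale}
Fix $s,t>0$. Suppose that, in a square about the origin whose size diverges as the mesh tends to zero, $U$ is the full lattice slit along the vertical axis above the height $2s$ and below $-2t$. Let $L$ and $L'$ be the auxiliary edges of the axis with heights in $(s,2s)$ and $(-2t,-t)$. Then
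\[
I_U(L,L')\longrightarrow\frac c8\ln\frac{(2s+t)(s+2t)}{2(s+t)^2}.
\]
\end{proposition}
\begin{proof}
\textit{Step 1: Reduction to a Jordan domain.} We have $I_U(L,L')=\ln w_U(L\cup L')-\ln w_U(L)-\ln w_U(L')$. By \eqref{eq:mix}, restricting $U$ to the square $[-R,R]^2$ changes each term by $O(R^{-\delta})$. We make this restriction. By Lemma \ref{lem:stab}, we may then replace the lower slit by its $\epsilon'$-neighbourhood in both $w_{U\setminus L'}(L)$ and $w_U(L)$, with an error that vanishes as $\epsilon'\to0$.

Let $\Omega$ be the square with the thickened lower slit up to $-2t$ removed, and with no upper slit. Let $\mathsf B$ be the rectangle that is removed in addition when the lower slit is extended to $-t$. Let $\Omega_y$ be $\Omega$ slit from the top down to the height $y$. By the symmetry of $I$, it remains to study
\begin{equation}\label{eq:ratio}
\ln w_{\Omega_s}(\mathsf B)-\ln w_{\Omega_{2s}}(\mathsf B).
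\end{equation}

\noindent\textit{Step 2: Passing to SLE.} We wire the upper half of the boundary of the square. For $y\in\{s,2s\}$, let $\Sigma_y$ be the union of this arc and the slit down to $y$. We choose a tube $\mathcal E_y$ whose curves remain in $\Sigma_y^\epsilon$ and pass around the slit without touching it. On $\mathcal E_y$, we have
\[
\Omega_y\setminus\Sigma_y^{2\epsilon}\subset\Omega_\eta\subset\Omega_y .
\]
By Lemmas \ref{lem:compare} and \ref{lem:stab}, $\ln w_{\Omega_\eta}(\mathsf B)-\ln w_{\Omega_y}(\mathsf B)$ tends to zero uniformly on $\mathcal E_y$, as the mesh and then $\epsilon$ tend to zero. We apply \eqref{eq:bayes} to $\Omega$ and $\mathsf B$. The factor $w^1_\Omega(\mathsf B)$ is the same for both values of $y$. Up to a vanishing error, \eqref{eq:ratio} therefore equals
\[
\ln\frac{\tilde{\mathbb P}(\mathcal E_s)}{\mathbb P(\mathcal E_s)}-\ln\frac{\tilde{\mathbb P}(\mathcal E_{2s})}{\mathbb P(\mathcal E_{2s})} .
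\]
Theorem \ref{thm:sle} applies to both $\Omega$ and $\Omega\setminus\mathsf B$, and (b) evaluates the limiting ratios. On $\mathcal E_y$, the curve separates the slit from $\mathsf B$, so
\[
\mu(\Omega;\Sigma_y,\mathsf B)\leqslant\mu(\Omega;\eta,\mathsf B)\leqslant\mu(\Omega;\Sigma_y^\epsilon,\mathsf B).
\]
The upper bound decreases to the lower one as $\epsilon\to0$. Hence \eqref{eq:ratio} converges to
\[
c\,\mu(\Omega;\Sigma_s,\mathsf B)-c\,\mu(\Omega;\Sigma_{2s},\mathsf B)=c\,\mu(\Omega_{2s};[\i s,2\i s],\mathsf B).
\]
We let $\epsilon'\to0$ and then $R\to\infty$, using dominated and monotone convergence. Thus $I_U(L,L')$ tends to $c$ times the mass of the loops in the doubly slit plane that meet both $[\i s,2\i s]$ and $[-2\i t,-\i t]$.

\medskip\noindent\textit{Step 3: The loop measure.} We grow the upper slit and let its tip be at the height $y$. Put $\ell=y+2t$ and $\ell'=y+t$. After a rigid motion, the gap between the slits is $(-\ell,0)$, and $u=\sqrt{z/(z+\ell)}$ maps the slit plane onto $\mathbb H$. The extension of the lower slit is removed by
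\[
h(u)=\frac{u}{\sqrt{1+(\ell/\ell'-1)u^2}},\qquad\mathrm Sh(0)=-3\left(\frac\ell{\ell'}-1\right).
\]
Advancing the tip by $\diff y$ creates a vertical segment of height $\sqrt{\diff y/\ell}$, which takes the Loewner time $\diff y/4\ell$. By (c), the total mass is
\[
\frac18\int_s^{2s}\left(\frac1{y+t}-\frac1{y+2t}\right)\diff y=\frac18\ln\frac{(2s+t)(s+2t)}{2(s+t)^2}.\qedhere
\]
\end{proof}

\subsubsection*{The sum over scales}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the unit mesh and estimate \eqref{eq:FI} uniformly in $T\geqslant N$. We fix $k_0$ with $2^{k_0}\geqslant\rho_0$, and let $k_1$ be the largest integer with $2^{k_1+3}\leqslant\theta N$. For $k_0\leqslant k\leqslant k_1$, let $A_{i,k}$ consist of the auxiliary edges of the $i$-th line with heights in $(2^k,2^{k+1})$. Let $A_\infty$ consist of all those above $2^{k_1+1}$. We define $B_{i,l}$ and $B_\infty$ by reflection. Deleting an auxiliary edge multiplies $Z$ by a factor in $[1,\tau^2]$, so we may ignore those within the height $2^{k_0}$ at a cost $O(1)$.

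We expand $I_G(A,B)$ by \eqref{eq:chain} in both arguments, removing the pieces in the order of decreasing distance from the horizontal axis. This gives one non-negative term for each pair of pieces.

The term of $(A_\infty,B_\infty)$ is $O(1)$. To see this, we apply Lemma \ref{lem:compare} with $U'$ the upper half of the rectangle. A path from $A_\infty$ to the horizontal axis crosses the line at the height $2^{k_1}$. We cover this line by $O(1)$ discs of radius $2^{k_1-2}$, and use the crossing estimate and the FKG inequality.

By \eqref{eq:mix}, the terms of $(A_{i,k},B_\infty)$ and $(A_\infty,B_{i,k})$ are $O(2^{-\delta(k_1-k)})$. The terms of $(A_{i,k},B_{i',l})$ with $i\neq i'$ are $O(2^{-\delta(k_1-\min(k,l))})$. All of these sum to $O(1)$.

It remains to treat $(A_{i,k},B_{i,l})$. By \eqref{eq:mix}, its term is $O(2^{-\delta|k-l|})$. Let $j=k-l$ be fixed, and let $k\to\infty$ and $k_1-k\to\infty$. We rescale by $2^{-l}$ and apply Proposition \ref{prop:scale} with $s=2^j$ and $t=1$. The term converges to
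\[
\frac c8\left(\beta_{j+1}-2\beta_j+\beta_{j-1}\right),\qquad\beta_j=\ln(1+2^j).
\]
The sum of these limits over $j\in\mathbb Z$ telescopes to $\frac c8\ln2$. By Ces\`aro's lemma and dominated convergence, each of the $m-1$ lines contributes
\[
\frac c8k_1\ln2+o(k_1)=\frac c8\ln N+o(\ln N).
\]
This proves the claim for $\mathcal F^{\lp}$. The claim for $\mathcal F$ follows from Theorem \ref{thm:Q}, or from Theorem \ref{thm:fact} at the Heisenberg point, because
\[
\frac c8+\frac{1-c}6=\frac18+\frac{\gamma^2}{4\pi(\pi-\gamma)}.\qedhere
\]
\end{proof}

\subsection{The prediction of conformal field theory}\label{sec:cft}

The following comparison is heuristic and is not used in the proofs. For a free boson, the LBF is predicted to grow like $(\frac18+\Delta_2)\ln N$, where $\Delta_2$ is the conformal weight of the field at the tip of the cut \cite{DS,SD}. By Proposition \ref{prop:low}, our chain has the finite-size correction to the ground-state energy of the loop model, whose central charge is $c$. Read in the free-boson theory, this correction assigns the weight $(1-c)/24$ to the ground state at even length. Charge neutrality, used as in \cite{HP}, gives the same value for $\Delta_2$. The resulting coefficient $\frac18+\frac{1-c}{24}$ is that of Theorem \ref{thm:main}. Theorem \ref{thm:Q} confirms a second prediction for all $-1<\Delta<0$: changing $x$ only shifts the fidelity by a constant that does not depend on the positions of the cuts.

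\section{Conclusion}\label{sec:concl}

We have reduced the multipartite fidelity of a family of open XXZ chains to the fidelity of a loop model and Baxter's $Q$-function. At $\Delta=-\frac12$, this settles the conjectures on the ground state and on the overlaps. Combined with the convergence of random-cluster interfaces, it gives the exponent of the fidelity for $-1\leqslant\Delta\leqslant-\frac12$.

Three parts of the CFT prediction remain unproved. First, for $\Delta\neq-\frac12$, Theorem \ref{thm:main} is restricted to even lengths and to the leading order. It does not give the dependence of the constant term on the ratios $N_i/N$. Second, for $-\frac12<\Delta<0$, Theorem \ref{thm:Q} reduces the exponent to that of $\mathcal F^{\lp}$, but the cluster weight is less than one and the comparison inequalities of Section \ref{sec:loop} fail. Third, our intertwiner requires the boundary fields \eqref{eq:par}. Other fields, including free ends for $\Delta>-1$, call for a further idea.

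\begin{thebibliography}{99}
\small
\bibitem{AD} R.~Ahlswede and D.~E.~Daykin, An inequality for the weights of two families of sets, their unions and intersections, Z. Wahrsch. Verw. Gebiete 43 (1978) 183.
\bibitem{ABBBQ} F.~C.~Alcaraz, M.~N.~Barber, M.~T.~Batchelor, R.~J.~Baxter and G.~R.~W.~Quispel, Surface exponents of the quantum XXZ, Ashkin-Teller and Potts models, J. Phys. A 20 (1987) 6397.
\bibitem{BPW} V.~Beffara, E.~Peltola and H.~Wu, On the uniqueness of global multiple SLEs, Ann. Probab. 49 (2021) 400.
\bibitem{BPO} R.~E.~Behrend, P.~A.~Pearce and D.~L.~O'Brien, Interaction-round-a-face models with fixed boundary conditions: the ABF fusion hierarchy, J. Stat. Phys. 84 (1996) 1.
\bibitem{DS} J.~Dubail and J.-M.~St\'ephan, Universal behavior of a bipartite fidelity at quantum criticality, J. Stat. Mech. (2011) L03002.
\bibitem{DKKMT} H.~Duminil-Copin, K.~K.~Kozlowski, D.~Krachun, I.~Manolescu and T.~Tikhonovskaia, On the six-vertex model's free energy, Commun. Math. Phys. 395 (2022) 1383.
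\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion, Continuity of the phase transition for planar random-cluster and Potts models with $1\leqslant q\leqslant4$, Commun. Math. Phys. 349 (2017) 47.
\bibitem{Gri} G.~Grimmett, \textit{The Random-Cluster Model}, Springer (2006).
\bibitem{HL17} C.~Hagendorf and J.~Li\'enardy, Open spin chains with dynamic lattice supersymmetry, arXiv:1612.02951.
\bibitem{HL21} C.~Hagendorf and J.~Li\'enardy, The open XXZ chain at $\Delta=-1/2$ and the boundary quantum Knizhnik-Zamolodchikov equations, arXiv:2008.03220.
\bibitem{HP} C.~Hagendorf and G.~Parez, On the logarithmic bipartite fidelity of the open XXZ spin chain at $\Delta=-1/2$, arXiv:2111.15223.
\bibitem{Koz} K.~K.~Kozlowski, On condensation properties of Bethe roots associated with the XXZ chain, arXiv:1508.05741.
\bibitem{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner, Conformal restriction: the chordal case, J. Amer. Math. Soc. 16 (2003) 917.
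\bibitem{LW} G.~F.~Lawler and W.~Werner, The Brownian loop soup, Probab. Theory Related Fields 128 (2004) 565.
\bibitem{MW} J.~Miller and H.~Wu, Intersections of SLE paths: the double and cut point dimension of SLE, Probab. Theory Related Fields 167 (2017) 45.
\bibitem{MRRS} A.~Morin-Duchesne, J.~Rasmussen, P.~Ruelle and Y.~Saint-Aubin, On the reality of spectra of $U_q(sl_2)$-invariant XXZ Hamiltonians, arXiv:1502.01859.
\bibitem{NRG} A.~Nichols, V.~Rittenberg and J.~de Gier, One-boundary Temperley-Lieb algebras in the XXZ and loop models, arXiv:cond-mat/0411512.
\bibitem{OAI} OpenAI, Conformal limits of critical square-lattice random-cluster interfaces, preprint (5 October 2026), \texttt{github.com/openai/math}.
\bibitem{PMR} G.~Parez, A.~Morin-Duchesne and P.~Ruelle, Bipartite fidelity of critical dense polymers, arXiv:1902.02246.
\bibitem{PS} V.~Pasquier and H.~Saleur, Common structures between finite systems and conformal field theories through quantum groups, Nucl. Phys. B 330 (1990) 523.
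\bibitem{PRZ} P.~A.~Pearce, J.~Rasmussen and J.-B.~Zuber, Logarithmic minimal models, J. Stat. Mech. (2006) P11017.
\bibitem{SD} J.-M.~St\'ephan and J.~Dubail, Logarithmic corrections to the free energy from sharp corners with angle $2\pi$, J. Stat. Mech. (2013) P09002.
\bibitem{TY} H.~Tran and Y.~Yuan, A support theorem for SLE curves, Electron. J. Probab. 25 (2020).
\bibitem{YY} C.~N.~Yang and C.~P.~Yang, One-dimensional chain of anisotropic spin-spin interactions. I, Phys. Rev. 150 (1966) 321.
\end{thebibliography}

\end{document}
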